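# A short proof of the Turán density of tight cycles of length at least 13

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodnár, León, Liu and Pikhurko proved by computer that the 3-uniform tight cycle $C_\ell$ has Turán density $2\sqrt3-3$ for every $\ell\ge7$ not divisible by 3, and that so does the pair $\{C_4,C_5\}$. We give a short proof by hand for every such $\ell\ge13$, including stability. This falls short of their full theorem: we do not recover the lengths $7,8,10,11$ or the pair $\{C_4,C_5\}$.

## 1. Introduction

The *tight cycle* $C_\ell$ is the 3-graph on $\mathbb Z_\ell$ with edges $\{i,i+1,i+2\}$. The *Turán density* $\pi(\mathcal F)$ is the limit of $\mathrm{ex}(n,\mathcal F)/\binom n3$. Throughout, $\alpha=2\sqrt3-3$.

Given an ordered partition $V_1,\dots,V_k$ of an $n$-set, take as edges all triples with two vertices in some $V_i$ and the third in a later part. Call such a 3-graph *layered*. Two edges that share a pair have the same index $i$. So exactly every third vertex of a tight cycle lies outside $V_i$, and the length of the cycle is divisible by 3.

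If $|V_i|\approx(1-r)r^{i-1}n$ with $r=(\sqrt3-1)/2$, the density tends to $3r(1-r)^2/(1-r^3)=\alpha$. This construction of Mubayi and Rödl [9] shows that $\pi(C_\ell)\ge\alpha$ whenever $3\nmid\ell$.

### Previous results

- Kamčev, Letzter and Pokrovskiy [7] proved $\pi(C_\ell)=\alpha$ for all sufficiently large $\ell$ with $3\nmid\ell$. They use a colouring theorem, a diameter reduction, and a stability version of a theorem of Falgas-Ravry and Vaughan [4] and of Huang [6].
- Bodnár, León, Liu and Pikhurko [1] proved it for all $\ell\ge7$ with $3\nmid\ell$, and for $\{C_4,C_5\}$, together with stability. Their flag algebra programs have up to 28,080 constraints, and their verifier runs for about 80 hours.
- Graham extended that method to prove $\pi(C_5)=\alpha$. Dvořák, Lidický, Pfender and Volec [2] describe and reprove this result. Both proofs are computer-assisted.

### What is new

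We give a new proof of the following part of the theorems of [1].

**Theorem 1.** *Let $\ell\ge13$ and $3\nmid\ell$. Then $\pi(C_\ell)=\alpha$. Moreover, every $C_\ell$-free 3-graph with $n$ vertices and $(\alpha-o(1))\binom n3$ edges becomes a subgraph of a layered 3-graph after deleting $o(n^3)$ edges.*

A *walk of length $k$* is a sequence $v_1\dots v_{k+2}$ of vertices, with repetitions allowed, in which any three consecutive terms form an edge. It goes from the ordered pair $v_1v_2$ to the ordered pair $v_{k+1}v_{k+2}$, and it is *closed* if these pairs are equal. The core of the proof is a bound with no error term.

**Theorem 2.** *Let $\ell\ge13$ and $3\nmid\ell$. If an $n$-vertex 3-graph $H$ has no closed walk of length $\ell$, then $|H|\le\alpha n^3/6$.*

The proof of Theorem 2 is one double count, finished by the AM–GM inequality in three cases. It uses no computer, stability argument, symmetrisation or induction, and it cites no other result. I know of no earlier computer-free proof for a specified length.

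The idea of orienting some pairs of vertices comes from [7]. There the orientation must fit every edge, which requires excluding very long closed walks. Here we orient only the pairs forced by triangles in links. The count then shows that edges which do not fit the orientation have a surplus.

**What is not proved.** The cases $\ell\in\{7,8,10,11\}$ and $\{C_4,C_5\}$ of [1] are not recovered. Section 5 says where the argument stops and proves a weaker bound for those four lengths.

## 2. Arrows and bases

Let $H$ be as in Theorem 2, with vertex set $V$. Write $N(xy)=\{w:xyw\in H\}$. The *link* of $z$ is the graph $L(z)=\{xy:xyz\in H\}$.

Draw an *arrow* $x\to z$ if $x$ lies in a triangle of $L(z)$. Call a pair a *base* if it is a side of a triangle in some link. A *head* of an edge $e$ is a vertex of $e$ that receives an arrow from another vertex of $e$.

**Lemma 3.**

**(A)** *Every edge has at most one head.*

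**(B)** *If an edge contains a base, then neither vertex of that base is a head of the edge.*

*Proof.* Write $ab\overset{k}{\leadsto}cd$ if there is a walk of length $k$ from $ab$ to $cd$. Every edge $xyz$ gives
$$xy\overset1\leadsto yz\overset1\leadsto zx\overset1\leadsto xy .$$
In particular, a closed walk can always be lengthened by 3.

If $x,y,w$ form a triangle in $L(z)$, then $xzywzx$, $zxyzwxz$ and $xyzwxzyx$ are walks. Hence:

- if $x\to z$, then $xz\overset4\leadsto zx$ and $zx\overset5\leadsto xz$;
- if $xy$ is a base, then $xy\overset6\leadsto yx$.

Each of the following patterns on an edge $xyz$ therefore gives two closed walks.

| Pattern | Length $\equiv1\pmod 3$ | Length $\equiv2\pmod 3$ |
|---|---|---|
| $x\to y\to x$ | $xy\overset5\leadsto yx\overset5\leadsto xy$ (10) | $xy\overset4\leadsto yx\overset4\leadsto xy$ (8) |
| $x\to y$, $x\to z$ | $xy\overset4\leadsto yx\overset1\leadsto xz\overset4\leadsto zx\overset1\leadsto xy$ (10) | $yx\overset5\leadsto xy\overset2\leadsto zx\overset5\leadsto xz\overset2\leadsto yx$ (14) |
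| $x\to y\to z$ | $xy\overset4\leadsto yx\overset2\leadsto zy\overset5\leadsto yz\overset2\leadsto xy$ (13) | $yx\overset5\leadsto xy\overset1\leadsto yz\overset4\leadsto zy\overset1\leadsto yx$ (11) |
| $x\to y$, $yz$ a base | $yx\overset5\leadsto xy\overset1\leadsto yz\overset6\leadsto zy\overset1\leadsto yx$ (13) | $xy\overset4\leadsto yx\overset2\leadsto zy\overset6\leadsto yz\overset2\leadsto xy$ (14) |

In each row, one of the two walks can be lengthened to length $\ell$. So none of the patterns occurs.

An edge with two heads contains one of the first three patterns, which proves (A).

For (B), suppose that $yz$ is a base and $y$ is a head of $xyz$. The last row excludes $x\to y$, so $z\to y$. But $yz$ lies in a triangle of some link $L(u)$. The edge $yzu$ then has the two heads $y$ and $u$, contrary to (A). ∎

Every arrow lies inside an edge, so by (A) no pair carries arrows in both directions. Also by (A), every edge contains no arrow, one arrow, or two arrows with a common head.

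## 3. Proof of Theorem 2

We move charge from non-edges to pairs, and then from pairs to edges. We will show that every edge ends with at least $2\sqrt3$.

### Step 1: from non-edges to pairs

Let $(x,y,w)\in V^3$, with repetitions allowed. Call an entry a *source* if it sends arrows to both other entries. At most one entry is a source. Define
$$
h(x,y,w)=\begin{cases}3/2&\text{if the first or second entry is a source,}\\ 0&\text{if the third entry is a source,}\\ 1&\text{if there is no source.}\end{cases}
$$
Give each pair $xy$ of distinct vertices the charge
$$m(xy)=\sum_{w\in V\setminus N(xy)}h(x,y,w),$$
which is symmetric in $x$ and $y$.

The average of $h$ over the three cyclic shifts of any triple is 1. Exactly $n^3-6|H|$ ordered triples do not form an edge. Therefore
$$2\sum_{\{x,y\}}m(xy)\le n^3-6|H|.\tag{1}$$

To bound $m$ from below, define for each ordered pair
$$A_{xy}=\{w\in N(xy): x\text{ is not a head of }xyw\},\qquad a_{xy}=|A_{xy}|.$$

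Let $xyz$ be an edge and let $w\in A_{xz}$. Then $w\notin N(xy)$, since otherwise $y,z,w$ would form a triangle in $L(x)$, making $x$ a head of $xzw$. Also $w\not\to x$, so $h(x,y,w)\ge1$. The same two conclusions hold for $w\in A_{yz}$. Writing $[P]$ for the indicator of $P$, we obtain
$$m(xy)\ge|A_{xz}\cup A_{yz}|+\tfrac12\,[x\to y]\cdot\big|\{w\in A_{xz}:x\to w\}\big|.\tag{2}$$

A vertex of $A_{xz}\cap A_{yz}$ forms a triangle with $x$ and $y$ in $L(z)$. So
$$A_{xz}\cap A_{yz}=\varnothing\quad\text{unless $x\to z$, $y\to z$ and $xy$ is a base.}\tag{3}$$

### Step 2: from pairs to edges

Let $xy$ be a pair lying in some edge, and put $p=\sqrt{a_{xy}}$ and $q=\sqrt{a_{yx}}$. By (A), $p+q>0$.

Divide the fraction $p/(p+q)$ of $m(xy)$ equally among the edges $xyw$ with $w\in A_{xy}$. Divide the rest equally among those with $w\in A_{yx}$. An edge containing $xy$ thus receives the following fraction of $m(xy)$:
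$$
\frac1{pq}\ \text{ if neither $x$ nor $y$ is its head},\qquad \frac1{p(p+q)}\ \text{ if $y$ is its head}.\tag{4}
$$
If $x\to y$, then $q=0$ and the second fraction is $1/a_{xy}$.

### Step 3: an adjustment on bases

Let $xy$ be a base. By (B), $A_{xy}=A_{yx}=N(xy)$. Let $\varphi_{xy}\in[0,1]$ be the proportion of vertices $w\in N(xy)$ with $x\to w$, and define $\varphi_{yx}$ symmetrically. Add
$$\tfrac13\big([x\to w]-\varphi_{xy}\big)+\tfrac13\big([y\to w]-\varphi_{yx}\big)$$
to the charge of each edge $xyw$. These amounts sum to zero over $w\in N(xy)$, so the total charge is unchanged.

### The final charges

**Lemma 4.** *Every edge ends with charge at least $2\sqrt3$. An edge with fewer than two arrows ends with at least $7/2$.*

*Proof.* Note that $7/2>2\sqrt3$. Let $xyz$ be an edge. We apply (2), (3) and (4) to each of its pairs. All denominators below are positive, because $xyz$ itself is counted in them.

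**Case 1: no arrow.** In Step 2 the edge receives at least
$$
\frac{a_{xz}+a_{yz}}{\sqrt{a_{xy}a_{yx}}}+\frac{a_{xy}+a_{zy}}{\sqrt{a_{xz}a_{zx}}}+\frac{a_{yx}+a_{zx}}{\sqrt{a_{yz}a_{zy}}}.
$$
This is a sum of six terms with product 1, so it is at least 6. Step 3 removes at most $2/3$ for each pair, leaving at least 4.

**Case 2: two arrows, $x\to z$ and $y\to z$.** By (B), only $xy$ can be a base. If it is not, the final charge is at least
$$\frac{a_{xz}+a_{yz}}{\sqrt{a_{xy}a_{yx}}}+\frac{a_{xy}}{a_{xz}}+\frac{a_{yx}}{a_{yz}}\ge4,$$
since this is a sum of four terms with product 1.

If $xy$ is a base, put $d=|N(xy)|$. By (2),
$$m(xy)\ge\tfrac12(a_{xz}+a_{yz}),\qquad m(xz)\ge d\big(1+\tfrac12\varphi_{xy}\big),\qquad m(yz)\ge d\big(1+\tfrac12\varphi_{yx}\big).$$
So the final charge is at least $G_x+G_y$, where
$$G_x=\frac{a_{xz}}{2d}+\frac{d(2+\varphi_{xy})}{2a_{xz}}+\frac{1-\varphi_{xy}}3$$
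and $G_y$ is defined symmetrically. For $\varphi\in[0,1]$ we have
$$\sqrt3-\sqrt{2+\varphi}=\frac{1-\varphi}{\sqrt3+\sqrt{2+\varphi}}\le\frac{1-\varphi}3 .$$
By AM–GM, therefore, $G_x\ge\sqrt{2+\varphi_{xy}}+(1-\varphi_{xy})/3\ge\sqrt3$. Likewise $G_y\ge\sqrt3$.

**Case 3: exactly one arrow, $x\to z$.** Again only $xy$ can be a base. Put $\varphi=\varphi_{xy}$ if it is, and $\varphi=0$ otherwise. Step 3 adds either $(1-\varphi-\varphi_{yx})/3$ or $0$, so it removes at most $\varphi/3$.

Put $\beta=(1+\varphi/2)^{1/4}$. By (2) and (3),
$$m(xz)\ge a_{zy}+\beta^4a_{xy},\qquad m(xy)\ge a_{xz}+a_{yz},\qquad m(yz)\ge a_{yx}.$$
Write
$$(a_{xy},\,a_{yx},\,a_{yz},\,a_{zy})=a_{xz}\cdot(c,\,c',\,u^2,\,v^2),$$
where $c,c',u>0$ and $v\ge0$. By (4), in Step 2 the edge receives at least
$$R=v^2+\beta^4c+\frac{1+u^2}{\sqrt{cc'}}+\frac{c'}{u(u+v)}.$$
Split the third term into two halves and apply AM–GM to the four terms other than $v^2$. This gives
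$$R\ge v^2+4\beta\left(\frac{4u^2+4uv}{(1+u^2)^2}\right)^{-1/4}.$$

We have $(1+u^2)^2\ge4u^2$. We also have $(1+u^2)^2\ge3u$, because
$$(1+u^2)^2-3u=\big(u^2-\tfrac14\big)^2+\tfrac52\big(u-\tfrac35\big)^2+\tfrac3{80}.$$
The fraction in the large brackets is thus at most $1+4v/3$. Since $(1+t)^{-1/4}\ge1-t/4$ for $t\ge0$,
$$R\ge v^2+4\beta\Big(1-\frac v3\Big)\ge4\beta-\frac49\beta^2 .$$

Finally, $\beta^2\le1+\varphi/4$. Also $\beta\ge1+\varphi/10$, because $\beta$ is concave in $\varphi$ and $1.1^4<1.5$. The final charge is therefore at least
$$4+\frac{2\varphi}5-\frac49-\frac\varphi9-\frac\varphi3=\frac{160-2\varphi}{45}>\frac72 .\qquad∎$$

Lemma 4 and (1) give $4\sqrt3\,|H|\le n^3-6|H|$. Hence
$$|H|\le\frac{n^3}{6+4\sqrt3}=\frac{\alpha n^3}6,$$
which proves Theorem 2. ∎

## 4. Proof of Theorem 1

We pass from cycles to closed walks in the standard way, as in [1, 7]. Let $F(t)$ be the 3-graph obtained from $F$ by replacing each vertex with $t$ copies. We use two general facts, valid for each fixed $F$ and $t$.

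- **Blow-ups** (a consequence of Erdős [3]; see [8, §2]). An $F(t)$-free 3-graph on $n$ vertices contains $o(n^{v(F)})$ copies of $F$.
- **The removal lemma** (Gowers [5]; independently Nagle, Rödl, Schacht and Skokan). An $n$-vertex 3-graph with $o(n^{v(F)})$ copies of $F$ can be made $F$-free by deleting $o(n^3)$ edges.

The removal lemma is needed only for stability.

Let $\mathcal F$ be the finite family of 3-graphs formed by the edges of a closed walk of length $\ell$. Each $F\in\mathcal F$ satisfies $C_\ell\subseteq F(\ell)$. So a $C_\ell$-free 3-graph $G$ on $n$ vertices has $o(n^{v(F)})$ copies of each $F\in\mathcal F$.

### The density

Fix $k$. All but $o(n^k)$ of the $k$-subsets of $V(G)$ contain no member of $\mathcal F$. By Theorem 2, each of these spans at most $\alpha k^3/6$ edges. Averaging over $k$-subsets gives
$$\pi(C_\ell)\le\frac{\alpha k^3}{6\binom k3}.$$
Letting $k\to\infty$ gives $\pi(C_\ell)\le\alpha$. The layered construction gives equality.

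### Stability

Suppose that $G$ has $(\alpha-o(1))\binom n3$ edges. Delete $o(n^3)$ edges to obtain an $\mathcal F$-free 3-graph $H$, and define arrows as in Section 2.

Classify the 3-subsets of $V$ as follows.

- A *cherry* has exactly two arrows, and they have a common head.
- A *plain* set has no arrow, or has a source.
- Every other set is *bad*.

By (1), the average final charge of an edge is at most $2\sqrt3+o(1)$. So by Lemma 4, all but $o(n^3)$ edges of $H$ are cherries.

**Few sets are bad.** Let $d^+(x)$ and $d^-(x)$ be the numbers of arrows leaving and entering $x$. Put $d^0(x)=n-1-d^+(x)-d^-(x)$. In the spirit of [4], expand
$$\frac16\sum_x\big(d^0(x)-\sqrt3\,d^+(x)\big)^2\ge0$$
as a sum over 3-subsets, with error $O(n^2)$. A plain set contributes $1$ and a cherry contributes $-2/\sqrt3$. A bad set consists of a single arrow, a directed path or a directed cycle. These contribute $\frac13-\frac1{\sqrt3}$, $-\frac1{\sqrt3}$ and $0$ respectively, none of which is positive.

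So, up to $O(n^2)$, there are at least $2/\sqrt3$ times as many plain sets as cherries. There are at least $(\alpha-o(1))\binom n3$ cherries, and $\alpha(1+2/\sqrt3)=1$. Hence only $o(n^3)$ sets are bad.

**The partition.** Let $b(xy)$ be the number of bad sets containing the pair $xy$. Two observations follow from the classification.

- If $xy$ has no arrow and $w$ sends an arrow to exactly one of $x,y$, then $xyw$ is bad. So $|d^-(x)-d^-(y)|\le b(xy)$.
- If $x\to z$, and $w$ satisfies $x\not\to w$ and $w\not\to z$, then $xzw$ is bad. So $d^-(z)\ge d^-(x)+d^0(x)-b(xz)$.

Fix $\eta\in(0,1)$. Cut the real line into intervals of length $\eta n$, with a uniformly random offset. Partition $V$ according to the interval containing $d^-(x)$, and order the parts increasingly.

Delete the $o(n^3)$ edges that are not cherries or that contain a pair with $b>\eta^2n$. Also delete each edge $xyz$ with head $z$ and $d^0(x)\le2\eta n$. There are at most $2\eta n^3$ of these.

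In a remaining edge $xyz$ with head $z$, the vertex $z$ lies in a later part than $x$. The vertices $x$ and $y$ lie in the same part with probability at least $1-\eta$. So for some offset, at most $3\eta n^3+o(n^3)$ edges of $G$ lie outside the layered 3-graph of this partition. Since $\eta$ is arbitrary, Theorem 1 follows. ∎

## 5. The remaining cases

Section 3 uses only properties (A) and (B), so the bound $\alpha n^3/6$ holds for every 3-graph with these two properties. The hypothesis $\ell\ge13$ enters only through the table in Lemma 3. For $\ell\in\{7,8,10,11\}$ and for $\{C_4,C_5\}$, that table does not exclude edges with two heads. I have not found a way to give such edges enough charge.

For the four remaining lengths, the count without arrows gives a weaker bound.

**Proposition 5.** *If $\ell\ge7$ and $3\nmid\ell$, then $\pi(C_\ell)\le9-6\sqrt2<0.515$.*

*Proof.* As in Section 4, it suffices to bound a 3-graph $H$ with no closed walk of length $\ell$. Let $xyz\in H$. Suppose that $x,y,a$ form a triangle in $L(z)$ and that $y,z,b$ form a triangle in $L(x)$. Then $zxazyxbzx$ is a closed walk of length 7, and $x\to z\to x$ gives one of length 8. One of these lengthens to $\ell$, a contradiction.

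So every edge can be labelled $xyz$ in such a way that $N(xy)$ is disjoint from $N(xz)\cup N(yz)$. Put $c=|N(xy)|$, $s=|N(xz)|$ and $t=|N(yz)|$.

Let each pair $P$ divide the charge $n-|N(P)|$ equally among the edges containing it. The edge $xyz$ receives at least
$$\frac{s+t}{2c}+\frac cs+\frac ct\ge2\sqrt2 .$$
As in (1), it follows that $4\sqrt2\,|H|\le n^3-6|H|$, which gives the bound. ∎

To my knowledge, the exact value in these four cases and for $\{C_4,C_5\}$ still rests on computer-assisted proofs.

## References

1. L. Bodnár, J. León, X. Liu and O. Pikhurko, *The Turán density of short tight cycles*, arXiv:2506.03223.
2. M. Dvořák, B. Lidický, F. Pfender and J. Volec, *The codegree-squared density of tight cycles*, arXiv:2612.00820. Graham's theorem is Theorem 2 there.
3. P. Erdős, *On extremal problems of graphs and generalized graphs*, Israel J. Math. 2 (1964), 183–190.
4. V. Falgas-Ravry and E. R. Vaughan, *Turán $H$-densities for 3-graphs*, Electron. J. Combin. 19(3) (2012), P40.
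5. W. T. Gowers, *Hypergraph regularity and the multidimensional Szemerédi theorem*, Ann. of Math. 166 (2007), 897–946.
6. H. Huang, *On the maximum induced density of directed stars and related problems*, SIAM J. Discrete Math. 28 (2014), 92–98.
7. N. Kamčev, S. Letzter and A. Pokrovskiy, *The Turán density of tight cycles in three-uniform hypergraphs*, Int. Math. Res. Not. (2024), no. 6, 4804–4841.
8. P. Keevash, *Hypergraph Turán problems*, in Surveys in Combinatorics 2011, Cambridge Univ. Press, 83–140.
9. D. Mubayi and V. Rödl, *On the Turán number of triple systems*, J. Combin. Theory Ser. A 100 (2002), 136–152.
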